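# Exact residual energy of an impurity-induced trimer across the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a mobile impurity that binds one atom from each of two balanced, mutually attracting Fermi baths. Recent diffusion Monte Carlo calculations found that subtracting the vacuum binding energies leaves a residual energy compatible with zero. For a lattice model of the crossover, we prove that this residual is minus the pair chemical potential, measured from the dimer energy, plus an atom-trimer term linear in the density. The upper bound is uniform in the number of atoms. The matching lower bound holds for each fixed number, provided that no larger cluster is bound or at threshold. We prove this condition, for all particle numbers, for a family of deep trimers that includes Borromean and tango states. For a second family, we obtain the leading term directly in the thermodynamic limit.

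## I. INTRODUCTION

Ultracold Fermi gases allow strongly correlated matter to be studied with interactions that are known and adjustable [1]. Near a broad Feshbach resonance, a balanced two-component gas passes continuously from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers. Between the two lies the unitary gas, which has no small coupling constant.

A third component, available for instance in $^6$Li, makes trimers possible [2]. The simplest such system is one impurity in two interacting Fermi baths. One then wants to know how much of its energy is fixed by the isolated trimer and how much is due to the medium.

Nishida [3] and Yi and Cui [4] treated this problem variationally on top of a BCS state, and Alhyder *et al.* [5] considered noninteracting baths. Nishida noted that the energy of a deep trimer tends to its vacuum value minus twice the chemical potential. Pierce *et al.* added a mean-field term linear in the density in the Supplemental Material of Ref. [6], without deriving it or determining its coupling constant. Mora and Chevy had obtained an analogous expansion for a dimer in an ideal Fermi sea [7].

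More recently, Gordillo and Boronat [8] performed fixed-node diffusion Monte Carlo (FN-DMC) calculations with 33 atoms per bath. They found Borromean trimers, in which no pair is bound, and tango trimers, in which only the bath pair is. Their residual energy vanished within the error bars. On the rigorous side, Moser and Seiringer bounded the energy of an impurity in an ideal Fermi gas [9], and Goto proved the stability of the impurity-free crossover gas [10]. We know of no controlled derivation of the energy of a trimer in a strongly correlated bath.

In this work we give such a derivation. Let $E(N)$ and $E_B(N)$ be the ground-state energies of $N$ atoms per bath in a periodic box of side $L$, with and without the impurity. We prove

$$
E(N)=\epsilon_T+E_B(N-1)+2gn+o(n),\qquad n=\frac{N-1}{L^3}, \tag{1}
$$

where $\epsilon_T$ is the vacuum trimer energy and $g$ is a four-body constant. The form of Eq. (1) is the one anticipated in Ref. [6]. What is new is a proof that makes no approximation for the bath, a variational formula for $g$, and a condition on the vacuum spectrum under which Eq. (1) holds. We also prove that condition for explicit interactions and arbitrarily many atoms.

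## II. METHOD

Purely attractive potentials of finite range, such as those of Ref. [8], collapse at large $N$: the attraction grows as $N^2$ and the kinetic energy as $N^{5/3}$. Since we deal with true ground states, we use the lattice realization of the crossover [11], which is stable. All masses are equal, and $\hbar^2/2m$ and the lattice spacing are set to one. The Hamiltonian is

$$
H=H_B+K_3+\sum_x v(x-y)\,n_x-\lambda_3\,n_{1y}n_{2y},\qquad H_B=T-UD. \tag{2}
$$

Here $y$ is the impurity position, $n_x=n_{1x}+n_{2x}$, $D=\sum_xn_{1x}n_{2x}$ and $U\ge0$. The kinetic energies $T$ (baths) and $K_3$ (impurity) are built from $K=-\Delta$, with dispersion $\omega(p)=2\sum_i(1-\cos p_i)$. The potential $v$ has finite range unless stated otherwise, and the three-body coupling $\lambda_3$ may be zero. Distances are graph distances, and $c,C,\kappa$ denote positive constants that may change from line to line.

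Let $G_\nu(x)$ be the kernel of $(K+\nu)^{-1}$ on $\mathbb Z^3$. Unitarity occurs at $U_c=2/G_0(0)=7.91\ldots$, and the scattering length obeys $1/U=1/U_c-1/(8\pi a_{12})$. The dimer energy is $\epsilon_b=0$ for $U\le U_c$. Otherwise $\epsilon_b=-2\nu$, with $UG_\nu(0)=2$.

For $N\ge2$, we define the *crossover limit* by

$$
k=n^{1/3}\to0,\qquad U\to U_\infty\le U_c,\qquad U\le U_c+Ck .
$$

It includes any fixed $U\le U_c$ and any fixed value of $1/(k_Fa_{12})$, of either sign.

We assume that the trimer is bound, i.e., that $\epsilon_T$ lies below both break-up thresholds. Let $H_3$ be the three-body Hamiltonian. The HVZ theorem, the Perron-Frobenius theorem and Agmon's estimates [12] give the following standard facts for large $L$.

- The ground state $\psi=L^{-3/2}\varphi(x_1-y,x_2-y)$ is positive and nondegenerate, with energy $\epsilon=\epsilon_T+O(e^{-\kappa L})$. The function $\varphi$ converges to its infinite-lattice counterpart.
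- Below a fixed energy $c$, the operator $A=H_3-\epsilon$ has at most one eigenvector for each total momentum $p$. These eigenvectors decay exponentially in the atom-impurity distances, uniformly in $L$.

In addition, both in the box and on $\mathbb Z^3$,

$$
A\ge c\,\omega(p). \tag{3}
$$

Indeed, $\langle\psi f|A|\psi f\rangle$ is the sum over hops $X\to X'$ of $\psi(X)\psi(X')|f(X)-f(X')|^2$. The eigenvalue equation makes $\psi(X)$ and $\psi(X')$ comparable, and three hops translate the trimer by one site. The Cauchy-Schwarz inequality then gives Eq. (3).

Next we define $g$, on $\mathbb Z^3$ and at $U=U_\infty$. Let $B_y^\dagger=\sum\varphi(\xi_1,\xi_2)\,c^\dagger_{1,y+\xi_1}c^\dagger_{2,y+\xi_2}$. The state $F_0=\sum_{y,x}|y\rangle B_y^\dagger c^\dagger_{1x}|0\rangle$ describes a trimer and an atom at rest. We set

$$
g=\inf_\chi I(\chi),\qquad I(\chi)=\langle F_0+\chi|\rho\rangle,\qquad \rho=(H-\epsilon_T)(F_0+\chi). \tag{4}
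$$

Here $\chi$ runs over zero-momentum four-body functions of finite support in the relative coordinates, and scalar products are taken at fixed $y$. The sum converges because $\rho$ decays exponentially. Equation (4) is the Spruch-Rosenberg minimum principle [13] for $g=2\pi\hbar^2a_{AT}/m_r$, where $a_{AT}$ and $m_r$ are the atom-trimer scattering length and reduced mass.

To say that the trimer is the largest cluster, let $r_3$ be the distance from the impurity to the third nearest atom ($r_3=\infty$ if there are only two). Put $w=(1+r_3)^{-2}$ if both species are present and $w=1$ otherwise. The condition is that on $\mathbb Z^3$, for all atom numbers $M_1,M_2\le N$,

$$
H\ge\Theta+\delta\,w,\qquad \Theta=\epsilon_T+\tfrac12(M_1+M_2-2)\,\epsilon_b, \tag{5}
$$

with some $\delta>0$ that is uniform over the values of $U$ considered, including $U_\infty$. In words, the trimer binds nothing else, even when a weak $1/r^2$ attraction is added.

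Our trial wave function attaches a trimer to an arbitrary state $\Psi$ of $N-1$ pairs:

$$
J\Psi=L^{-3/2}\sum_y|y\rangle\Big(B_y^\dagger+\sum_{\alpha=1}^2\chi^\dagger_{\alpha y}\,c_{\alpha y}\Big)\Psi. \tag{6}
$$

The operator $\chi_{1y}^\dagger$ creates three atoms around $y$ with wave function $\chi$, and $\chi_{2y}^\dagger$ is its counterpart with the species exchanged.

## III. RESULTS

We begin with the baths alone. The next inequality is due to Goto [10] for $h=K+\nu$ and uniform $U$. We need general $h$ and site-dependent couplings, so we include a proof.

**Lemma.** *Let $h\ge c$ be a bounded real symmetric one-body operator, and let $U_x\ge0$ satisfy $U_x(h^{-1})_{xx}\le2$. Then*

$$
\sum_xU_xn_{1x}n_{2x}\le\sum_{\alpha,x,x'}h_{xx'}c^\dagger_{\alpha x}c_{\alpha x'}. \tag{7}
$$

*Proof.* Write $c_\alpha(f)=\sum_xf(x)c_{\alpha x}$ and $s=\frac12+it$. The kernel $\beta(t)=1/(2\cosh\pi t)$, familiar from complex interpolation, satisfies $\int\beta\,e^{itu}dt=1/[2\cosh(u/2)]$. Hence $\int\beta\,[(a/b)^s+(b/a)^s]\,dt=1$ for $a,b>0$, and the spectral theorem gives

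$$
c_{1x}c_{2x}=\int\beta\,\big[c_1(h^s\delta_x)c_2(h^{-s}\delta_x)+c_1(h^{-s}\delta_x)c_2(h^s\delta_x)\big]dt .
$$

We have $\|c_\alpha(h^{-s}\delta_x)\|^2=(h^{-1})_{xx}$ and $\int\beta=\frac12$. By convexity,

$$
\|c_{1x}c_{2x}\Psi\|^2\le(h^{-1})_{xx}\sum_\alpha\int\beta\,\|c_\alpha(h^s\delta_x)\Psi\|^2dt .
$$

Multiplying by $U_x$ and summing over $x$ proves Eq. (7). ∎

In particular, $H_B\ge(M_1+M_2)\epsilon_b/2$ on $\mathbb Z^3$.

The lemma also shows that low-energy states are smooth on the lattice scale. Recall that $G_\nu(0)=G_0(0)-\sqrt\nu/4\pi+O(\nu)$ and $G_\nu(x)\le Ce^{-c\sqrt\nu|x|}/|x|$. Take $\nu=(C_1k)^2$ with $C_1$ large. Since $kL\ge1$, the periodic Green function obeys $\sum_zG_\nu(Lz)\le G_0(0)-cC_1k$. In the crossover limit, Eq. (7) therefore holds with coupling $U+k$, which gives $H_B-kD\ge-C(N-1)k^2$.

Call a normalized state of $N-1$ pairs *low-lying* if $\langle H_B\rangle\le C(N-1)k^2$. Comparison with the ideal gas shows that the ground state is low-lying. Every such state has $\langle D\rangle+\langle T\rangle\le C(N-1)k$. With a bar denoting the average over translations, it follows that

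$$
\overline{\|c_x\Psi\|^2}=n,\qquad
\overline{\|(c_x-c_{x'})\Psi\|^2}+\overline{\|c_xc_{x'}\Psi\|^2}\le C(1+|x-x'|)^2\,nk. \tag{8}
$$

In the last term the two species are arbitrary. It is bounded by writing $c_{x'}=c_x+(c_{x'}-c_x)$ in the second factor.

We now add the impurity.

**Theorem 1.** *If the trimer is bound, then in the crossover limit, uniformly in $N$,*

$$
E(N)\le\epsilon_T+E_B(N-1)+2gn+o(n).
$$

*If $g=-\infty$, it may be replaced by any real number.*

*Proof.* Define $\Gamma$ by $(H-\epsilon)J=JH_B+\Gamma$. Its component at impurity position $y$ is $L^{-3/2}\Gamma_y$, where $\Gamma_y$ is a polynomial of bounded degree in the bath operators. After normal ordering, its coefficients decay exponentially away from $y$, uniformly in $N$ and $L$.

The terms without annihilation operators cancel, because $\varphi$ solves the three-body equation. In those with one annihilation operator we write $c_x=c_y+(c_x-c_y)$. Summing the coefficients of $c_y$ amounts to acting on an atom at rest, so

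$$
\Gamma_y=\sum_\alpha\rho^\dagger_{\alpha y}c_{\alpha y}+\Gamma_y'. \tag{9}
$$

Here $\rho$ is the function in Eq. (4), up to corrections that vanish in the limit. Every term of $\Gamma'_y$ ends either in $c_x-c_y$ or in two annihilation operators.

Both $J^\dagger J-1$ and $J^\dagger\Gamma$ are translation averages of number-conserving, normal-ordered polynomials without a constant term. Each monomial has the form $c_x^\dagger Oc_{x'}$ with $\|O\|\le1$. Thus, for every normalized $\Psi$,

$$
\|J\Psi\|^2=1+O(n),\qquad|\langle J\Psi|\Gamma\Psi\rangle|\le Cn. \tag{10}
$$

If $\Psi$ is low-lying, Eq. (8) shows that monomials of degree four or more contribute $O(nk)$. In the quadratic ones, both operators can be moved to $y$ at a cost $O(n\sqrt k)$. What remains is $n$ times the sum of the quadratic coefficients, and this sum is $I(\chi)+o(1)$ for each species. Hence

$$
\langle J\Psi|\Gamma\Psi\rangle=2nI(\chi)+o(n). \tag{11}
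$$

We take $\Psi$ to be the bath ground state and minimize over $\chi$. ∎

**Theorem 2.** *Fix $N\ge2$ and assume Eq. (5). Then $g$ is finite and Eq. (1) holds in the crossover limit.*

*Proof.* Constants may now depend on $N$. Let $\Phi$ be a normalized ground state, with energy $E$. By Eq. (10), $E\le\epsilon+E_B(N-1)+C/L^3\le\epsilon+C/L^2$.

*Step 1: localization.* Let $d$ be the larger of the distances from the impurity to the nearest atom of each bath. Set $R=\lceil C_2\ln L\rceil$, with $C_2$ large. Call a configuration *bad* if $d\ge R$ or $r_3\le3R+1$. We claim that, in the box,

$$
H-E\ge c\,w+cR^{-2}\,1_{\rm bad}-C/L^2. \tag{12}
$$

We use the IMS formula [12]. If $\sum_s\theta_s^2=1$, replacing $H$ by $\sum_s\theta_sH\theta_s$ costs at most $C\sum_s(\delta\theta_s)^2$, where $\delta\theta_s$ is the change in one hop and the sum is maximized over hops.

Consider at most $2N+1$ numbers $t_i$, each changing by at most one per hop. For integers $s$ in an interval of large length $\ell$, take

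$$
\theta_s\propto\big[\min_i|s-t_i|-\ell/(8N+8)\big]_+ .
$$

The $t_i$ leave a gap of length at least $\ell/(2N+2)$. The squares of the unnormalized functions therefore sum to at least $c\ell^3$, and the cost is $C/\ell^2$.

On $\mathbb Z^3$, apply this to a state supported in $d\ge r_0$, with $t_i$ the atom-impurity distances and $r_0/2\le s<r_0$. Each piece separates into the impurity with atoms of a single species, and a decoupled bath. Equation (5) and the lemma bound its energy below by $\Theta+\delta$. For a large fixed $r_0$, the state has energy at least $\Theta+\delta/2$.

Next use the pair $(\cos\theta,\sin\theta)$, with $\theta=\frac\pi2\min(1,e^{-\kappa(R-d)})$ for $d\ge r_0$ and $\theta=0$ otherwise. The cost is at most $C\kappa^2\sin^2\theta+Ce^{-2\kappa R}$. For small $\kappa$, using $H\ge\Theta$, we obtain

$$
H-\Theta\ge\tfrac\delta4\,1_{d\ge R}-Ce^{-2\kappa R}.
$$

We average this inequality with Eq. (5), and note that $w\ge cR^{-2}$ when $r_3\le3R+1$.

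Finally, we take the $t_i$ to be the particle coordinates along each axis of the box. This cuts the box open along planes at distance $cL$ from all particles, at a cost $C/L^2$. It leaves $1_{\rm bad}$ unchanged and alters $w$ by at most $C/L^2$. Since $E-\Theta\le C/L^2$, Eq. (12) follows.

*Step 2: separating the trimer.* Let $\mathcal G$ be the set of configurations with $d\le R$ and $r_3>3R$. On $\mathcal G$ the two nearest atoms can be labelled, and $H$ coincides with $H'=H_3+H_B$, acting on three particles and $N-1$ pairs. Thus $1_{\mathcal G}\Phi$ defines a vector $u$ in this product space.

Any hop across the boundary of $\mathcal G$ joins two bad configurations. Consequently,

$$
(H'-E)u=j,\qquad\|j\|\le Cb,\qquad b=\|1_{\rm bad}\Phi\| .
$$

The vector $j$ is supported on the set $\mathcal B$ where a trimer atom is at distance at least $R$ from the impurity, or a bath atom is within $3R+1$ of it.

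Write $u=\psi\otimes\Psi+u_\perp$, with $u_\perp$ orthogonal to $\psi$, and put $\sigma^2=R^3/L^3$. The impurity is uniformly distributed in $\psi$, so $\|1_{\mathcal B}\,\psi\otimes\Psi'\|\le C\sigma\|\Psi'\|$ for every $\Psi'$. Projecting on $\psi$ gives

$$
\zeta\equiv(H_B+\epsilon-E)\Psi,\qquad\|\zeta\|\le C\sigma b. \tag{13}
$$

On the complement of $\psi$ we have $A\ge c/L^2$, and hence $H'-E\ge A/2$. These operators commute, so $\|u_\perp\|\le2\|A^{-1}j_\perp\|$.

The spectral region $A\ge c$ contributes at most $Cb$ to this norm. In the region $A<c$, the part of $j$ with a distant trimer atom contributes at most $CL^2e^{-\kappa R}b$. For the remaining part, at fixed bath positions, $y$ is confined to at most $CR^3$ sites. Its squared overlap with any momentum eigenstate is thus at most $C\sigma^2$ times its squared norm. By Eq. (3),

$$
\|u_\perp\|^2\le Cb^2\Big(1+\sigma^2\sum_{p\ne0}\omega(p)^{-2}\Big)\le CR^3L\,b^2. \tag{14}
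$$

*Step 3: closing the estimates.* Put $\Phi'=\Phi-J\Psi$. The vector $J\Psi$ differs from $1_{\mathcal G}(\psi\otimes\Psi)$ by at most $C\sigma$ in norm. Therefore

$$
b\le\|1_{\rm bad}\Phi'\|+C\sigma,\qquad\|\Phi'\|^2\le C(R^3Lb^2+\sigma^2).
$$

Since $(H-E)\Phi=0$ and $(H-E)J\Psi=J\zeta+\Gamma\Psi$, Eqs. (10) and (13) give

$$
\langle\Phi'|H-E|\Phi'\rangle=\langle J\Psi|J\zeta+\Gamma\Psi\rangle\le C(\sigma b+\sigma^2).
$$

Applying Eq. (12) to $\Phi'$ yields $b^2\le CR^2(\sigma b+\sigma^2+R^3b^2/L)$. For large $L$ the last term can be absorbed, and

$$
b\le CR^2\sigma,\qquad\|\Phi'\|\le CR^5/L,\qquad\|\zeta\|\le CR^5/L^3. \tag{15}
$$

Hence $\|\Psi\|\to1$, and $\Psi$ is low-lying by Eq. (13).

*Step 4: the coefficient.* In the four-body sector, Eq. (5) reads $H-\epsilon_T\ge\delta w$. Completing the square in Eq. (4) shows that $g$ is finite.

We claim that $\|w^{-1/2}\rho\|$ can be made smaller than any $\tau>0$ by choosing $\chi$. It suffices that the vectors $w^{-1/2}(H-\epsilon_T)\chi$ be dense. A vector orthogonal to all of them has the form $w^{1/2}f$, with $(H-\epsilon_T)f=0$. Multiply $f$ by a smooth cutoff $\theta$ that falls from one to zero between $r_3=\ell$ and $2\ell$. The IMS formula gives

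$$
\delta\|w^{1/2}\theta f\|^2\le C\|w^{1/2}f\,1_{r_3\ge\ell-1}\|^2 .
$$

The right side tends to zero as $\ell\to\infty$, so $f=0$.

Fix such a $\chi$. Every term in Eq. (9) creates at least three atoms, and the presence of other atoms can only reduce $r_3$. With Eq. (8), this gives

$$
\|w^{-1/2}\Gamma\Psi\|\le[C\tau+o(1)]L^{-3/2}, \tag{16}
$$

where $C$ does not depend on $\chi$. By Eq. (15), both $\langle\Phi'|J\zeta\rangle$ and $\|\Phi'\|^2/L^2$ are $o(L^{-3})$. Equation (12) then implies

$$
c\|w^{1/2}\Phi'\|^2\le|\langle\Phi'|\Gamma\Psi\rangle|+o(L^{-3}).
$$

Together with Eq. (16), this shows that $|\langle\Phi'|\Gamma\Psi\rangle|\le[C\tau^2+o(1)]L^{-3}$.

We now expand the identity $\langle\Phi|J\zeta+\Gamma\Psi\rangle=0$, using $\Phi=J\Psi+\Phi'$ and Eqs. (10) and (11). The result is

$$
\langle\Psi|E-\epsilon-H_B|\Psi\rangle\ge2nI(\chi)-[C\tau^2+o(1)]L^{-3}.
$$

Since $H_B\ge E_B(N-1)$, $I(\chi)\ge g$ and $\tau$ is arbitrary, this is the lower bound in Eq. (1). The upper bound is Theorem 1. ∎

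We can now evaluate the residual energy of Ref. [8], which in our notation is $E_\Delta=E(N)-E_B(N)-(\epsilon_T-\epsilon_b)$. Equation (1) gives

$$
E_\Delta=-\big[E_B(N)-E_B(N-1)-\epsilon_b\big]+2gn+o(n). \tag{17}
$$

The first term is of the order of the Fermi energy $\epsilon_F$ and does not depend on the impurity interaction. It arises because the two captured atoms give up their share of the bath energy. Adding Eq. (17) over fillings of the same box produces a sum rule,

$$
\sum_{M=1}^NE_\Delta(M)=-\big[E_B(N)-N\epsilon_b\big]+\frac{gN(N-1)}{L^3}+o(L^{-3}). \tag{18}
$$

To leading order, the residual energies add up to minus the equation of state of the baths.

For a numerical estimate, we use the bulk form $E_B-N\epsilon_b=\frac65N\epsilon_Ff(z)$, with $z=1/(k_Fa_{12})$, and neglect shell effects. The leading term of Eq. (17) is then

$$
-2\epsilon_F\big[f(z)-zf'(z)/5\big].
$$

It equals $-2\epsilon_F$ in the BCS limit and $-2\xi\epsilon_F$ at unitarity, where $\xi\simeq0.37$ [11]. Table I shows its values for the parameters of Ref. [8], for which $\epsilon_F=4.34\times10^{-4}\epsilon_0$ in their energy unit $\epsilon_0$.

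**TABLE I.** Residual energy in units of $10^{-4}\epsilon_0$. The first and last estimates use the weak-coupling equation of state and the dimer-dimer scattering length $0.6a_{12}$, respectively [14]. The FN-DMC values are those of Ref. [8] for its reference interaction range.

| $-1/(k_Fa_{12})$ | Leading term of Eq. (17) | FN-DMC |
|---|---|---|
| 3.96 | −7.9 | −1(7) |
| 0 | −3.2 | −1(8) |
| −4.33 | −0.1 | 0(10) |

The effect lies within those error bars. The shortest-range entries of Ref. [8] are quoted more tightly, as $2(3)$ on the BCS side and $0(1)$ at unitarity. However, the energies printed in the first of these rows combine to $-8$, and those in the second carry errors of $10$. The comparison is only indicative, since the simulation has fixed nodes and a different microscopic potential.

The proof also determines the geometry of the embedded trimer. By Eq. (15), a bad configuration has probability at most $CR^7/L^3$. On $\mathcal G$, the state differs from $\psi\otimes\Psi$ by at most $CR^5/L$. The mean distances among the impurity and its nearest atom from each bath therefore converge to their vacuum values. Under Eq. (5), an enlargement like that reported in Ref. [8] must disappear in the dilute limit.

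It remains to show that Eq. (5) can be satisfied, and to examine $N\to\infty$ at fixed density. We take

$$
v(0)=-\lambda_2,\qquad v(x)=v_0e^{-|x|}\ \ (x\ne0),\qquad\lambda=\lambda_2+\lambda_3,\qquad\lambda_2,\lambda_3\ge0 .
$$

**Theorem 3.** *There is a $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$ and $0\le U\le8$.*

*(i) If $v_0=0$, Eq. (5) holds for every $N$, and $g=U_c/2+O(1/\lambda)$.*

*(ii) If $v_0=2$, then for all large $L$ and all $N$ with $n$ below a fixed constant,*

$$
0\le E(N)-\epsilon-E_B(N-1)\le Cn, \tag{19}
$$

*with $C$ independent of $N$ and $L$.*

For $\lambda_2\le U_c$ there is no impurity-atom dimer. The trimer is then Borromean for $U\le U_c$ and of tango type for $U>U_c$. The choice $\lambda_3=0$ gives a model with two-body forces only.

*Proof.* We use a Schrieffer-Wolff transformation [15]. Let $P$ project on configurations in which the impurity site is doubly occupied, and let $Q=1-P$. After dropping a constant,

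$$
H=H_0+W+V_\lambda,\qquad H_0=H_B+K_3,\qquad\lambda Q\le V_\lambda\le2\lambda Q,
$$

where $W$ is the repulsive tail of $v$. With this choice of zero, $\epsilon_T=O(1)$.

In the three-body sector, put $H_1=H_0+W$. The graph of a map $S=QSP$ is invariant under $H$ if

$$
S=V_\lambda^{-1}\,(SP-Q)\,H_1(1+S)P .
$$

Consider translation-invariant kernels with the $\ell^1$ norm weighted by $e^{\kappa|\xi|}$, where $|\xi|$ is the total displacement of the three particles. For any fixed $\kappa$ and large $\lambda$, the right side is a contraction on a ball of radius $C/\lambda$. This defines $S$.

Let $\Omega=S\,\phi(S^\dagger S)-{\rm h.c.}$, with $\phi(t)=\arctan(\sqrt t)/\sqrt t$. Then $e^{-\Omega}He^\Omega$ is block diagonal in this sector. Its $P$ block is a convolution in $y$ with symbol $e(p)$, whose minimum is the trimer energy.

We extend $\Omega$ to any number of atoms by second quantization, and set $\tilde H=e^{-\Omega}He^\Omega$. Say that a translation-invariant, number-conserving operator has *range* $r$ if it moves the impurity by at most $r$ and involves only sites within $r$ of its initial position. Define $\|O\|_\kappa=\inf\sum_re^{\kappa r}\|O_r\|$, over decompositions into operators of range $r$.

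This norm is submultiplicative, and $\|[H_B,O]\|_\kappa\le C\|O\|_{\kappa+1}$. For $v_0=0$ it follows that

$$
\tilde H=H+[V_\lambda,\Omega]+Y,\qquad\|[V_\lambda,\Omega]\|_\kappa\le C,\qquad\|Y\|_\kappa\le C/\lambda,
$$

uniformly in the particle numbers. Also, $P[V_\lambda,\Omega]P=0$.

Let $O^\circ$ be the second quantization of the action of $OP$ in the three-body sector. Then $\|O_r^\circ\|\le C(1+r)^9\|O_r\|$. On the range of $P$, the difference $O_r-O_r^\circ$ vanishes unless a third atom lies within $r$ of the impurity. Such an atom leaves a third atom within $2r$ of the final impurity position.

Put $X=\sum_{x\ne y}e^{-5|x-y|}n_x$ and fix a large $\kappa$. Summing over $r$ gives, for $f=Pf$,

$$
\|(O-O^\circ)f\|^2\le C\|O\|_\kappa^2\langle X\rangle_f,\qquad|\langle f|O-O^\circ|f\rangle|\le C\|O\|_\kappa\langle X\rangle_f. \tag{20}
$$

For $v_0=2$, we expand $e^{-\Omega}We^\Omega-W$ in products of $W$ and finite-range operators. In a product of total range $r$, the sites of $W$ within $r$ of the initial impurity position contribute to $Y$. For the other sites, $n_x$ commutes with the remaining factors and has a coefficient at most $e^rv(x-y)$. These terms vanish on three-body states in the range of $P$. By Cauchy-Schwarz, they obey Eq. (20) with $W$ in place of $X$ and $C/\lambda$ in place of $\|O\|_\kappa$.

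A vector in the range of $P$ has the form $\sum_y|y\rangle c^\dagger_{1y}c^\dagger_{2y}\Psi_y$, where site $y$ is empty in $\Psi_y$. Within this space, the impurity can hop only onto a doubly occupied neighbor. That hopping is bounded below by $-D_1$, where $D_1=\sum_{|x-y|=1}n_{1x}n_{2x}$.

We apply Eq. (20) to $PYP$, and to $Q\tilde HP$, whose three-body part is zero. The off-diagonal block is absorbed using the gap $\lambda$. We obtain

$$
\tilde H\ge P\Big[e(p)+H_B-D_1+W-\frac C\lambda(X+W)\Big]P+Q\Big(H_B+\frac\lambda2\Big)Q, \tag{21}
$$

where the first bracket acts on $\Psi_y$. This holds both on $\mathbb Z^3$ and in the box.

*Part (ii).* We have $D_1\le\frac12\sum_{|x-y|=1}n_x\le0.7\,W$ and $X\le W$. For large $\lambda$, the first bracket in Eq. (21) is therefore at least $\epsilon+E_B(N-1)$.

Removing a randomly chosen atom of one species raises the mean bath energy by at most $U$. Hence $E_B(N)\ge E_B(N-1)-2U$, and the second bracket obeys the same bound. This proves the left inequality in Eq. (19). The right one follows from Eq. (10), which requires only exponential decay of $v$.

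*Part (i).* We show that the empty site compensates for $D_1$. Set $y=0$ and $G=G_\nu$, with $\nu=|\epsilon_b|/2$. If $\epsilon_b=0$, we take $\nu>0$ and let it tend to zero at the end.

On $\mathbb Z^3\setminus\{0\}$, choose $h=K+\nu-\delta_0e^{-5|x|}$. At $\delta_0=0$, its inverse is $G(x-x')-G(x)G(x')/G(0)$, which lies between $0$ and $G(x-x')$. The equation for $G$ gives $G(x-z)\le7^{|z|}G(x)$, since $\nu<1$. As $49<e^5$, the resolvent expansion yields, for small $\delta_0$,

$$
(h^{-1})_{xx}\le G(0)-\frac{G(x)^2}{G(0)}+C\delta_0\,G(x)^2 .
$$

Thus $U(h^{-1})_{xx}\le2$ everywhere.

At a neighbor $e$ of the origin we need the same inequality with $U+1$. For $U\ge U_c$, we have $G(0)=2/U$ and $G(e)/G(0)=1-U/12+\nu/6$. It is therefore enough that

$$
(1+U)\,(1-U/12+\nu/6)^2>1 .
$$

The function $(1+U)(1-U/12)^2$ is strictly log-concave and equals one at $U=0$ and $U=8$. Since $U_c<8$ and $\nu>0$ at $U=8$, the inequality holds on $[U_c,8]$. For $U<U_c$, the required bound follows from the one at $U_c$.

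The lemma now gives $H_B-D_1\ge(M_1+M_2-2)\epsilon_b/2+\delta_0X$ on the vectors $\Psi_y$. For large $\lambda$, Eqs. (21) and (3) lead to

$$
\tilde H-\Theta\ge c\,P\omega(p)P+Q .
$$

The lattice Hardy inequality states that $\omega(p)\ge c(1+|y-x|)^{-2}$ for any $x$. Averaging it over the positions of the extra atoms gives $\tilde H-\Theta\ge\delta w$.

Each monomial of $\Omega$ changes $r_3$ by at most $2|\xi|$. Hence $w^{1/2}\Omega w^{-1/2}$ is bounded when there are three or more atoms, and so is its exponential. Undoing the transformation proves Eq. (5), with a smaller $\delta$.

Finally, we evaluate Eq. (4) in the transformed frame. The infimum is unchanged if $\chi$ is allowed to decay exponentially. The $P$ component of the trial function is then a function $f(x)$ of the position of the extra atom, with $f(0)=0$ and $f\to1$ at infinity. Here $D_1=0$, $\langle X\rangle_f\le C\sum|\nabla f|^2$ and $0\le e(p)-\epsilon_T\le C\omega(p)/\lambda$.

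Equation (21) gives a lower bound on $g$, and Eq. (20) with a vanishing $Q$ component gives an upper bound. Both equal $[1+O(1/\lambda)]\inf\sum|\nabla f|^2$. The infimum is reached at $f=1-G_0/G_0(0)$ and is $1/G_0(0)=U_c/2$. ∎

## IV. CONCLUSIONS

We have determined the energy of an impurity-induced trimer in two interacting Fermi baths through first order in the density, for any fixed $1/(k_Fa_{12})$. The dilute-cluster picture of Ref. [8] is correct, but the baths that remain contain one pair fewer. The residual energy is thus of order $\epsilon_F$, about $-0.74\,\epsilon_F$ at unitarity, and obeys the sum rule (18). The next term is fixed by atom-trimer scattering in vacuum, and the correlations of the baths do not modify it at this order.

For deep trimers these results are unconditional. With on-site interactions, no larger cluster exists for any number of atoms, and the atom-trimer coupling is repulsive and known explicitly. With an additional repulsive tail, Eq. (19) gives the leading residual energy in the thermodynamic limit, with an error of order $n$.

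Our results have two limitations. We have not proved Eq. (5) for shallow trimers held together by two-body forces alone, and the theorems concern a lattice model rather than the Pöschl-Teller Hamiltonian of Ref. [8]. In addition, the lower bound with the exact coefficient $g$ takes the dilute limit at fixed $N$. A Monte Carlo calculation with errors of about $10^{-4}\epsilon_0$ would test the leading term of Eq. (17) for continuum potentials.
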